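# Finite-size corrections to the overlap of branching random walks: a proof of the Derrida–Mottishaw conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derrida and Mottishaw conjectured in 2016 a universal formula, of order $n^{-1/2}$, for the probability that two particles sampled from the critical or low-temperature Gibbs measure of a branching random walk have an intermediate overlap. We prove the formula, with its constant, for branching Brownian motion and for non-lattice branching random walks under standard moment assumptions. Our result is local in the splitting time and holds for any number of sampled particles. We also determine the crossover in the critical window.

## 1. Introduction and results

Let $(V(u))$ be a branching random walk started at $0$, with first generation $V_1,\dots,V_N$. Put $X=\sum_i e^{-V_i}$ and $\tilde X=\sum_i V_i^+e^{-V_i}$. We assume throughout that
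$$
1<\mathbb EN<\infty,\qquad \mathbb EX=1,\qquad \mathbb E\sum_iV_ie^{-V_i}=0,
$$
$$
\sigma^2:=\mathbb E\sum_iV_i^2e^{-V_i}\in(0,\infty),\qquad \mathbb E\big[X\log_+^2X+\tilde X\log_+\tilde X\big]<\infty .
$$
We also assume the walk is non-lattice: no set $a+b\mathbb Z$ almost surely contains all the $V_i$. These are Aïdékon's assumptions [A], together with $\mathbb EN<\infty$. The critical inverse temperature is $1$.

Let $W_{n,\beta}=\sum_{|u|=n}e^{-\beta V(u)}$, and let $\nu_{n,\beta}(u)=e^{-\beta V(u)}/W_{n,\beta}$ be the Gibbs measure. Write $u_1\wedge\dots\wedge u_\ell$ for the most recent common ancestor. For $\ell\ge2$ set
$$
p^{(\ell)}_{n,\beta}(k)=\mathbb E\Big[\nu_{n,\beta}^{\otimes \ell}\big(|u_1\wedge\dots\wedge u_\ell|=k\big)\ \Big|\ W_{n,\beta}>0\Big].
$$

### Previous results

For $\beta\ge1$, the averaged law of the overlap $|u_1\wedge u_2|/n$ converges to $\beta^{-1}\delta_0+(1-\beta^{-1})\delta_1$. This was predicted by Derrida and Spohn [DS]. It was proved for Gaussian models in [BK, J], and in general by Madaule [M2] for $\beta=1$ and by Mallein [Ml] for $\beta>1$. Pain [P] treated $\beta_n\to1$. These results show that intermediate overlaps have probability $o(1)$.

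Put $\gamma=3/2$ if $\beta>1$ and $\gamma=1/2$ if $\beta=1$. From numerics and an approximation by a generalized random energy model, Derrida and Mottishaw [DM, (6)–(7)] conjectured that the overlap density on $(0,1)$ is asymptotically
$$
\frac{1}{\beta\sqrt{2\pi\sigma^2n}}\;q^{-3/2}(1-q)^{-\gamma}. \tag{1}
$$
Mueller and Munier [MM] connected this prediction with diffractive scattering. Chataignier and Pain [CP] obtained the decay rates at high temperature for branching Brownian motion, and their 2026 paper records (1) as a conjecture. I know of no earlier proof of (1).

### New results

Define
$$
P_\ell(t)=\prod_{i=1}^{\ell-1}\Big(1-\frac ti\Big),\qquad \kappa_\ell(\beta)=-\frac1\beta P_\ell'\Big(\frac1\beta\Big).
$$
Thus $\kappa_2(\beta)=1/\beta$ and $\kappa_\ell(1)=1/(\ell-1)$.

**Theorem 1.** Fix $\beta\ge1$ and $\ell\ge2$. As $\min(k,n-k)\to\infty$,
$$
p^{(\ell)}_{n,\beta}(k)\sim\frac{\kappa_\ell(\beta)}{\sqrt{2\pi\sigma^2}}\;k^{-3/2}\Big(\frac n{n-k}\Big)^{\gamma}.
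$$
Moreover, under the averaged law conditioned on $|u_1\wedge\dots\wedge u_\ell|=k$, the variables $V(u_1\wedge\dots\wedge u_\ell)-\gamma\log\frac n{n-k}$ are tight in this limit.

The case $\ell=2$, $k/n\to q$ is (1). For the next result let $\rho(t)=te^{-t^2/2}\mathbf 1_{t\ge0}$ and $\Phi(z)=\int e^{-zt}\rho(t)\,dt$.

**Theorem 2.** Fix $\lambda\ge0$ and $\ell\ge 2$, and let $\beta_n=1+\lambda/(\sigma\sqrt n)$. As $\min(k,n-k)\to\infty$,
$$
p^{(\ell)}_{n,\beta_n}(k)\sim\frac{k^{-3/2}}{(\ell-1)\sqrt{2\pi\sigma^2}}\Big(\frac n{n-k}\Big)^{1/2}\,\frac{\Phi\big(\lambda\sqrt{1-k/n}\big)}{\Phi(\lambda)} .
$$

Since $\Phi(0)=1$ and $\Phi(z)\sim z^{-2}$ at infinity, this interpolates between the two exponents in (1).

**Corollary 3.** Consider standard binary branching Brownian motion $(B_u(t))$ with branching rate $1$. Sample two particles at time $t$ with weights proportional to $e^{\beta B_u(t)}$, where $\beta\ge\sqrt2$. Let $q_t$ be their splitting time divided by $t$. For $0<a<b<1$,
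$$
\mathbb P(q_t\in[a,b])\sim\frac1{\beta\sqrt{2\pi t}}\int_a^b\frac{dq}{q^{3/2}(1-q)^{\gamma}},
$$
where $\gamma=1/2$ if $\beta=\sqrt2$ and $\gamma=3/2$ otherwise.

This is the conjecture as stated in [CP]. We do not treat lattice laws, which include the two-point law simulated in [DM], or particles selected by rank.

### Method

The starting point is the idea of Chen, Madaule and Mallein [CMM]: after passing to a Laplace transform, the microscopic endpoint of a constrained ancestral line decouples from its long excursion. We apply this to the line *stopped at the common ancestor*. The rest of the tree then acts as a random barrier. The two ends of the line contribute separate factors, each depending on the offspring law through a travelling wave. A flux identity (Lemma 9) evaluates the nontrivial factor and explains why (1) is universal.

The exact formula in Section 3 is a version of [DM, (11)–(14)], written with the spine of [L]. Comparing soft and hard barriers by entropic repulsion is a familiar technique; see [CHL]. Linearised Fisher–KPP equations are used for a different extremal statistic in [B+].

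## 2. Results we quote

Put $c_0=\sqrt{2/(\pi\sigma^2)}$. Let $s_n$ be the probability of survival to generation $n$, and let $s=\lim s_n>0$. The derivative martingale $\sum_{|u|=n}V(u)e^{-V(u)}$ converges almost surely to a limit $Z\ge0$, with $\mathbb P(Z>0)=s$ [A].

**Low temperature** ([M1, Propositions 2.1–2.2 and Theorem 2.3]; see also [CMM, Propositions 3.1 and 4.1]). Fix $\beta>1$ and put $\widetilde W_j=j^{3\beta/2}W_{j,\beta}$. There is $C_\beta>0$ such that, for every $\theta>0$:

- **(B1)** $\mathbb P(\widetilde W_j\ge e^{\beta x})\le C(1+x^+)e^{-x}$ for all $j\ge2$ and $x\in\mathbb R$.
- **(B2)** $\mathbb E e^{-\theta\widetilde W_j}\to\mathbb E\exp(-C_\beta\theta^{1/\beta}Z)$.
- **(B3)** $\lim_{x\to\infty}\lim_{j\to\infty}\frac{e^x}{x}\mathbb E[1-\exp(-\theta e^{-\beta x}\widetilde W_j)]=C_\beta\theta^{1/\beta}$.

**Critical window** ([AS, Theorem 1.1], [P, Theorem 1.1(ii)]).

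- **(B4)** If $0\le\lambda_j\to\lambda<\infty$, then $\sqrt j\,W_{j,1+\lambda_j/(\sigma\sqrt j)}\to c_0\Phi(\lambda)Z$ in probability.

**Random walks.** Define $\xi$ by $\mathbb Ef(\xi)=\mathbb E\sum_ie^{-V_i}f(V_i)$. It is centred and non-lattice, has variance $\sigma^2$, and satisfies $\mathbb Ee^\xi=\mathbb EN$. Let $S$ be the walk with steps $\xi$, and let $\tau=\inf\{j:S_j<0\}$. Let $U$ be its strict descending ladder renewal function, normalised by $U(x)\sim x$ at $+\infty$, with $U=0$ on $(-\infty,0)$. Write $S^*,\tau^*,U^*$ for the same objects with steps $-\xi$. The following hold for both walks.

- **(R1)** For $z,y,v\ge0$ ([Ko], [AS, Lemma 2.2], and the classical concentration bound),
$$
\mathbb P_z(\tau>j)\le \frac{C(1+z)}{\sqrt{j+1}},\qquad \sup_x\mathbb P(S_j\in[x,x+1])\le \frac C{\sqrt{j+1}},
$$
$$
\mathbb P_z(\tau>j,\ S_j\in[y,y+v])\le C(1+z)(1+v)(1+y+v)(j+1)^{-3/2}.
$$
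- **(R2)** For fixed $z\ge0$ and bounded continuous $f$ ([AS, §2.2]),
$$\sqrt j\;\mathbb E_z\big[f\big(S_j/(\sigma\sqrt j)\big);\tau>j\big]\to c_0U(z)\int f\rho .$$
- **(R3)** For fixed $z,M\ge0$, uniformly in $y\ge0$ and $v\in[0,M]$ ([Ca, Do], recalled in [CMM, §2.2.1]),
$$\sigma j\,\mathbb P_z(\tau>j,\ S_j\in[y,y+v])=c_0U(z)\,v\,\rho\big(y/(\sigma\sqrt j)\big)+o(1).$$
Uniformity in $v$ follows from the case of fixed $v$ by monotonicity.

We write $\langle f,g\rangle=\int_{\mathbb R}fg$, and take adjoints with respect to this pairing. We use two norms:
$$
\|f\|=\int(1+x^+)|f(x)|\,dx,\qquad \|f\|_*=\sum_{y\in\mathbb Z}(1+y^+)\sup_{[y,y+1]}|f| .
$$

## 3. An exact formula

Fix a sequence of pairs $(n,k)$ with $k\to\infty$ and $m:=n-k\to\infty$. Unspecified limits are along this sequence, and we may discard finitely many of its terms. Constants $C$ do not depend on the term.

We prove both theorems together. Either $\beta>1$ is fixed, or $\beta=\beta_n$ is as in Theorem 2, which includes $\beta=1$. Put $\alpha=1/\lim\beta$ and $\kappa=-\alpha P_\ell'(\alpha)>0$. In the two cases define, respectively,
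$$
a_j=\tfrac32\log j-\log C_\beta,\qquad a_j=\tfrac12\log j-\log\big(c_0\Phi(\lambda\sqrt{j/n})\big).
$$
Set
$$
d_j=a_j-a_{j-1},\qquad \omega_j(x)=e^{-\beta(x-a_j)}W_{j,\beta},\qquad F_j(x)=\mathbb Ee^{-\omega_j(x)},
$$
$$
F(x)=\mathbb E\exp(-Ze^{-x}),\qquad h(x)=e^xF'(x)=\mathbb E[Z\exp(-Ze^{-x})].
$$

**Lemma 4.** The following hold uniformly for $m-1\le j\le n$.

(a) $0\le d_j\le C/j$.

(b) $1-F_j(x)\le C(1+x^+)e^{-x}$.

(c) $\omega_j(0)$ converges in law to a variable $\omega(0)$, and $\omega(x):=e^{-x/\alpha}\omega(0)$ satisfies $\mathbb Ee^{-\omega(x)}=F(x)$. Hence, for each integer $i\ge0$, $\mathbb E[\omega_j(x)^ie^{-\omega_j(x)}]\to\mathbb E[\omega(x)^ie^{-\omega(x)}]$ locally uniformly in $x$.

In addition, $h$ is increasing and $h(x)\sim x$ as $x\to+\infty$.

*Proof.* Part (a) holds because $\log\Phi$ is decreasing and Lipschitz on $[0,\lambda]$. Part (c) follows from (B2), or from (B4) along subsequences on which $j/n$ converges; in the second case note that $(\beta-1)a_j\to0$.

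For fixed $\beta>1$, part (b) follows by inserting (B1) into $1-F_j(x)=\int_0^\infty e^{-t}\,\mathbb P(\omega_j(x)\ge t)\,dt$.

In the window we have $1-e^{-\omega_j(x)}\le 1\wedge(e^{a_j-x}W_{j,1})$. Split according to whether some particle ever goes below $-x$. For $x\ge0$, the many-to-one formula bounds the probability of this event by $e^{-x}$, and gives
$$1-F_j(x)\le e^{-x}+e^{a_j-x}\,\mathbb P_x(\tau>j)\le C(1+x)e^{-x}.$$
For $x<0$ the bound is trivial.

Finally, (B2) and (B3) give $1-F(x)\sim xe^{-x}$. Since $h$ is increasing,
$$h(x)\le \frac{e^x(F(x+1)-F(x))}{1-e^{-1}}\le h(x+1).$$
The middle term is equivalent to $x$, so $h(x)\sim x$. ∎

The branching property gives $F_j(x)=\mathbb E\prod_iF_{j-1}(x+V_i-d_j)$. Define
$$
K_jf(x)=\mathbb E\sum_ie^{-V_i}f(x+V_i-d_j)\prod_{i'\ne i}F_{j-1}(x+V_{i'}-d_j).
$$
Define $K$ in the same way, with $F$ in place of $F_{j-1}$ and $0$ in place of $d_j$. Passing to the limit in the recursion gives $F(x)=\mathbb E\prod_iF(x+V_i)$. Differentiating, which is allowed since $F'\le1$ and $\mathbb EN<\infty$, gives
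$$
Kh=h. \tag{2}
$$

Given $(V_i)$, let $t_1,\dots,t_N$ be independent, with $t_i$ distributed as $\omega_{m-1}(y+V_i-d_m)$. Define the *source*
$$
b_m(y)=\frac{\beta e^y}{(\ell-1)!}\,\mathbb E\Big[\Big(\big(\textstyle\sum_it_i\big)^\ell-\sum_it_i^\ell\Big)e^{-\sum_it_i}\Big]\ge0 .
$$
Write $\mathbf e(x)=e^{-x}$ and $\mathcal K=K_nK_{n-1}\cdots K_{m+1}$. We claim that
$$
s_n\,p^{(\ell)}_{n,\beta}(k)=e^{a_n-a_m}\langle\mathbf e,\mathcal Kb_m\rangle,\qquad \langle\mathbf e,b_m\rangle\le1. \tag{3}
$$

To see this, for a vertex $w$ let $\Omega_w(x)$ be the sum of $e^{-\beta(x+V(u)-a_n)}$ over its descendants $u$ in generation $n$. If that generation is nonempty, then $\int\Omega_\varnothing^\ell e^{-\Omega_\varnothing}dx=(\ell-1)!/\beta$. The ratios $\Omega_w/\Omega_\varnothing$ do not depend on $x$, so
$$
\nu_{n,\beta}^{\otimes\ell}(|u_1\wedge\dots\wedge u_\ell|=k)=\frac\beta{(\ell-1)!}\int\sum_{|w|=k}\Big(\Omega_w^\ell-\sum_{w'\text{ child of }w}\Omega_{w'}^\ell\Big)e^{-\Omega_\varnothing}\,dx .
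$$
If generation $n$ is empty, the right side vanishes.

Take expectations one generation at a time. Each subtree branching off the ancestral line of $w$ contributes a factor $F_{j-1}$. The result is $\int L_n\cdots L_{m+1}(\mathbf e\,b_m)\,dx$, where $L_j$ is $K_j$ without the weights $e^{-V_i}$. Since $L_j(\mathbf ef)=e^{d_j}\mathbf e\,K_jf$, this proves the identity in (3). The same identity for a tree of height $m$, with $k=0$, proves the inequality.

## 4. Walks above random thresholds

A *chain* of length $k$ consists of numbers $\delta_1,\dots,\delta_k$ and independent pairs $(\xi_i,\Theta_i)$, with $\Theta_i\in[-\infty,\infty)$. The $\xi_i$ all have the law of $\xi$, or all have the law of $-\xi$. Put
$$Y_i=Y_{i-1}+\xi_i-\delta_i .$$
Step $i$ is *allowed* if $Y_{i-1}>\Theta_i$. Let $T$ be the first step that is not allowed, with $T=\infty$ if there is none.

The chain is *admissible*, with constants $C_0,\varepsilon_0>0$, if for every interval of indices $I$ and every $i$,
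$$
\Big|\sum_{i\in I}\delta_i\Big|\le C_0\log(1+|I|),\qquad \mathbb P(\Theta_i\ge-C_0)\ge\varepsilon_0,\qquad \mathbb P(\Theta_i+\xi_i-\delta_i\ge-C_0)\ge\varepsilon_0 .
$$

The *reversed chain* uses $-\xi_i$, $-\delta_i$ and the thresholds $\Theta_i+\xi_i-\delta_i$, in reverse order. If $Y_0$ is distributed according to Lebesgue measure, then $(Y_{k-i})_i$ is the reversed chain started from Lebesgue measure, and allowed steps correspond. Reversals and consecutive blocks of admissible chains are admissible with the same constants.

**Lemma 5.** For an admissible chain, all $x,y\in\mathbb R$ and all $L\ge1$:

1. $\mathbb P_x(T>k)\le C(1+x^+)(k+1)^{-1/2}$.
2. $\mathbb E_x[1+Y_k^+;T>k]\le C(1+x^+)$.
3. $\mathbb P_x(T>k,\ Y_k\in[y,y+1])\le C(1+x^+)(1+y^+)(k+1)^{-3/2}$.
4. $\mathbb P_x(T>k,\ Y_k\le L)\le C(1+x^+)L^2(k+1)^{-3/2}$.

Consequently, the operator $Qg(x)=\mathbb E_x[g(Y_k);T>k]$ satisfies
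$$
|\langle f,Qg\rangle|\le C(k+1)^{-3/2}\min\big(\|f\|\,\|g\|_*,\ \|f\|_*\|g\|\big). \tag{4}
$$

*Proof.* (1) Put $l_i=C_0\log(1+i)$. We first show that, for $z\ge0$,
$$
\mathbb P_z(S_i\ge-l_i\text{ for all }i\le j)\le C(1+z)(j+1)^{-1/2}. \tag{5}
$$
The case $\tau>j$ is covered by (R1). Otherwise the minimum is attained at some $i\ge1$ and lies in $[-l_i,0)$. Seen from time $i$, the backward and forward walks are both nonnegative, and the backward walk ends in $[z,z+l_i]$. By (R1), this has probability at most
$$C(1+z)(1+l_i)^2\,i^{-3/2}(j-i+1)^{-1/2}.$$
Summing over $i$ proves (5).

Extend the chain past time $k$ with $\delta_i=\Theta_i=0$. Let $\tau_1<\tau_2<\cdots$ be the times $t\ge0$ at which $Y_t\le-C_0$. By (5), $\mathbb P_x(\tau_1>j)\le C(1+x^+)(j+1)^{-1/2}$. Also by (5), given the past at time $\tau_r$, the event $\tau_{r+1}-\tau_r>j$ has probability at most $C(j+1)^{-1/2}$. Admissibility gives $\mathbb P_x(T>\tau_r)\le(1-\varepsilon_0)^{r-1}$.

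If $T>k$, then either $\tau_1>k/2$, or some $r\ge1$ satisfies $\tau_r\le k$ and $\tau_{r+1}-\tau_r>k/(2(r+1)^2)$. A union bound proves (1), since $\sum_r(r+1)(1-\varepsilon_0)^{r-1}<\infty$.

(2) Let $S_i=\xi_1+\dots+\xi_i$. By Cauchy–Schwarz, Wald's identity and (1),
$$
\mathbb E_x[|S_k|;T>k]\le\big(\sigma^2\,\mathbb E_x[T\wedge k]\,\mathbb P_x(T>k)\big)^{1/2}\le C(1+x^+).
$$
Now use $Y_k^+\le x^++|S_k|+l_k$ and (1).

(3) Assume $k\ge3$, the other cases being trivial. Split the steps into three nearly equal blocks. The event implies that:

- the first block survives when started from $x$;
- the reversed last block survives when started from $y+1$, because survival is monotone in the starting point;
- the sum of the middle increments lies in a unit interval determined by the other two blocks.

Apply independence, (1) twice, and (R1).

(4) The range $-C_0<Y_k\le L$ is covered by (3). If $Y_k\le-C_0$, let $j<k$ be the last time with $Y_j>-C_0$. By (3) and $\mathbb E\xi^2<\infty$,
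$$\mathbb P_x(T>j,\ Y_j>-C_0\ge Y_{j+1})\le C(1+x^+)(j+1)^{-3/2}.$$
The remaining steps contribute a factor at most $(1-\varepsilon_0)^{k-j-1}$. If there is no such $j$, the probability is at most $(1-\varepsilon_0)^k$. Sum over $j$.

The operator bound follows from item 3, applied to the chain and to its reversal. ∎

We now represent $K_j$ as one step of a chain. Choose a family $(V_i)$ with a marked child under the probability measure $\mathbb E\sum_ie^{-V_i}(\cdot)$, and let $\xi$ be the marked displacement. Given the family and the mark $i$, choose $\Theta^{(j)}\in[-\infty,\infty)$ with
$$
\mathbb P(\Theta^{(j)}<x\mid\text{family, mark})=\prod_{i'\ne i}F_{j-1}(x+V_{i'}-d_j). \tag{6}
$$
Then $K_jf(x)=\mathbb E[f(x+\xi-d_j);x>\Theta^{(j)}]$. So $\mathcal K$ is the operator of the *spine chain*, whose step $i$ uses the index $j=n-i+1$ and has $\delta_i=d_j$. Likewise $K^r$ is the operator of a homogeneous *limit chain*, whose threshold we denote by $\Theta$.

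**Lemma 6.** These chains are admissible with common constants. The positive parts of all their thresholds are stochastically dominated by one variable $\zeta$ with $\mathbb E\zeta^2<\infty$.

*Proof.* The drift condition follows from Lemma 4(a), and we may assume $d_j\le1$. Since $\mathbb P(N\ge2)>0$, there is $M$ such that, with positive probability, $|\xi|\le M$ and some unmarked displacement is at most $M$. On this event the conditional probability of $\Theta^{(j)}\ge M+1$ is at least $1-F_{j-1}(2M+1)$. This tends to $1-F(2M+1)>0$, which proves admissibility.

For $x\ge0$, (6) and Lemma 4(b) give
$$\mathbb P(\Theta^{(j)}\ge x\mid\text{family, mark})\le Ce^{-x/2}(X+\tilde X).$$
So we may take $\zeta=2\log_+(C(X+\tilde X))+2\mathcal E$ under the marked law, with $\mathcal E$ an independent standard exponential variable. Its second moment is finite because $\mathbb E[X\log_+^2(X+\tilde X)]<\infty$. Indeed, the integrand is at most $CX(1+\log_+^2X)$ when $\tilde X\le X^2$, and at most $C(1+\tilde X)$ otherwise.

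The same argument applies with $F$ in place of $F_{j-1}$. ∎

Items 1 and 2 of Lemma 5 have a useful consequence. Suppose $\phi$ is bounded on every half-line $(-\infty,L]$ and $\phi(x)=o(x)$ at $+\infty$. Then $|\phi(x)|\le\varepsilon(1+x^+)+C_\varepsilon$ for every $\varepsilon>0$, and therefore
$$
\lim_{r\to\infty}\ \sup_x\frac{|K^r\phi(x)|+|K^{*r}\phi(x)|}{1+x^+}=0 . \tag{7}
$$

## 5. Decoupling the two ends

Put $c_*=c_0/\sigma^2$.

**Proposition 7.** For continuous compactly supported $f$ and $g$,
$$
\lim_{r\to\infty}\ \limsup\ \Big|k^{3/2}\langle f,\mathcal Kg\rangle-c_*\langle f,K^rU\rangle\langle U^*,K^rg\rangle\Big|=0 .
$$

*Proof.* Fix $r$. We keep the first and last $r$ steps of the spine chain and impose a deterministic barrier in between. Let $k_0=\lceil k/2\rceil$ and
$$
B_i=\begin{cases}-(\delta_{r+1}+\dots+\delta_i),& r\le i<k_0,\\ \delta_{i+1}+\dots+\delta_{k-r},&k_0\le i\le k-r.\end{cases}
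$$
By Lemma 4(a), $-C\le B_i\le C\log(2+\min(i,k-i))$, with $C$ independent of $r$.

Let $E=\{T>k\}$. Let $\hat E$ be the event that the first and last $r$ steps are allowed and that $Y_i>B_i$ for $r\le i\le k-r$. The *hybrid chain* is obtained by replacing $\Theta_i$ with $B_{i-1}$ for $r<i\le k-r$. It is admissible, with constants independent of $r$, and it survives on $\hat E$.

**Step 1: replacing $E$ by $\hat E$.** For $r<i\le k-r$ put
$$
L_i=\Theta_i^++|\xi_i|+C\log\big(2+\min(i,k+1-i)\big),\qquad A_i=\{\max(Y_{i-1},Y_i)\le L_i\},
$$
with $C$ large. On $E\triangle\hat E$, one of the two barriers is violated in the middle block. Hence some $A_i$ occurs.

Let $x\in\operatorname{supp}f$ and $i\le(k+1)/2$. Applying Lemma 5(3) to the steps after $i$ gives
$$
\mathbb E_x[|g(Y_k)|;E\cap A_i]\le Ck^{-3/2}\,\mathbb E_x[1+Y_i^+;\ T>i-1,\ A_i].
$$
Condition on $(\xi_i,\Theta_i)$, which is independent of the earlier steps. The last expectation is then at most $CL_i^3i^{-3/2}$, by Lemma 5(4). It is also at most $C(1+L_ii^{-1/2})$, by Lemma 5(1)–(2). With $\chi(t)=\min(t,t^3)$, we obtain
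$$
\mathbb E_x[|g(Y_k)|;E\cap A_i]\le Ck^{-3/2}\,\mathbb E\chi(L_i/\sqrt i).
$$
The hybrid chain gives the same bound for $\hat E\cap A_i$. After integrating against $|f(x)|\,dx$, reversal gives the corresponding bounds for $i>(k+1)/2$.

The function $\chi$ is increasing and satisfies $\chi(3t)\le27\chi(t)$. Therefore
$$
k^{3/2}\int|f(x)|\,\mathbb E_x[|g(Y_k)|;E\triangle\hat E]\,dx\le C\sum_{i>r}\Big[\mathbb E\chi\Big(\frac\zeta{\sqrt i}\Big)+\mathbb E\chi\Big(\frac{|\xi|}{\sqrt i}\Big)+\chi\Big(\frac{\log(2+i)}{\sqrt i}\Big)\Big].
$$
For every $L\ge0$ we have $\sum_{i\ge1}\chi(L/\sqrt i)\le CL^2$. Since $\zeta$ and $\xi$ are square integrable, the right side tends to $0$ as $r\to\infty$.

**Step 2: the middle block.** Put $k_1=k_0-r$, $k_2=k-r-k_0$ and $\Delta=\delta_{r+1}+\dots+\delta_{k-r}$. Then $0\le\Delta\le C\log k$. Outside a countable set of starting points, the operator of the middle block on $\hat E$ is
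$$
\Pi\phi(z)=\mathbb E_z\Big[\phi(S_{k_1+k_2}-\Delta);\ \tau>k_1,\ \min_{k_1\le i\le k_1+k_2}S_i\ge\Delta\Big].
$$
It is dominated by the operator of an admissible chain, so it satisfies (4). We claim that for $z\ge0$ and $M>0$,
$$
k^{3/2}\,\Pi\mathbf 1_{[0,M]}(z)\to c_*U(z)\int_0^MU^* . \tag{8}
$$
This is a variant of [CMM, Lemmas 2.5–2.6]. We include its short proof.

Let $S'$ be the walk formed by the last $k_2$ increments. Put $I=\min_{0\le i\le k_2}S'_i$ and $G=S'_{k_2}-I$. Given $S'$, the event in question is
$$\tau>k_1,\qquad S_{k_1}\in[\Delta-I,\ \Delta-I+M-G].$$
For $v\ge0$, the event $\{G\le v\}$ says that the reversed walk $v+S'_{k_2-i}-S'_{k_2}$ stays nonnegative. If $G\le v\le M$, the endpoint of this walk differs from $\Delta-I$ by at most $\Delta+M=o(\sqrt k)$. Also $\mathbb P(G\le M)=O(k^{-1/2})$. Thus (R3) and the uniform continuity of $\rho$ give
$$
\sigma k_1\,\Pi\mathbf 1_{[0,M]}(z)=c_0U(z)\int_0^M\mathbb E_v\Big[\rho\Big(\frac{S^*_{k_2}}{\sigma\sqrt{k_1}}\Big);\tau^*>k_2\Big]dv+o(k^{-1/2}).
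$$
Apply (R2), using $k_1\sim k_2\sim k/2$ and $\int\rho^2=\sqrt\pi/4$. The resulting constant is $2^{3/2}c_0^2\sqrt\pi/(4\sigma)=c_*$. This proves (8).

Step functions are dense for $\|\cdot\|$. So (4), (8) and dominated convergence give
$$
k^{3/2}\langle\psi,\Pi\phi\rangle\to c_*\langle\psi,U\rangle\langle U^*,\phi\rangle\qquad\text{whenever }\|\psi\|_*+\|\phi\|<\infty. \tag{9}
$$

**Step 3: the end blocks.** The contribution of $\hat E$ is $\langle f_n,\Pi g_n\rangle$, where
$$f_n=(K_n\cdots K_{n-r+1})^*f,\qquad g_n=K_{m+r}\cdots K_{m+1}g .$$
By Lemma 4 and dominated convergence, $f_n\to K^{*r}f$ and $g_n\to K^rg$ pointwise. For some $M$, all these functions are bounded in absolute value by
$$C\,\mathbb P(|x-S_r|\le M)+C\,\mathbb P(|x+S_r|\le M),$$
which has finite $\|\cdot\|_*$ norm. Hence both convergences hold in $\|\cdot\|$, with bounded $\|\cdot\|_*$ norms. By (4) and (9),
$$k^{3/2}\langle f_n,\Pi g_n\rangle\to c_*\langle f,K^rU\rangle\langle U^*,K^rg\rangle .$$
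Together with Step 1, this proves the proposition. ∎

## 6. The source and the universal constant

Write $\partial=d/dx$, and define
$$
\eta=P_\ell(\alpha-\alpha\partial)h-P_\ell(\alpha)h,\qquad b=\eta-K\eta .
$$
Thus $\eta$ equals $\kappa h'$ plus a linear combination of higher derivatives of $h$. For $\ell=2$ it is simply $\alpha h'$.

For $i\ge1$ we have $h^{(i)}(x)=\mathbb E[Z\,Q_i(Ze^{-x})\exp(-Ze^{-x})]$, where $Q_i$ is a polynomial vanishing at $0$. Since $|Q_i(t)|e^{-t}\le C(e^{-t/e}-e^{-t})$ for $t\ge0$,
$$|h^{(i)}(x)|\le C\big(h(x+1)-h(x)\big).$$
The right side is bounded on left half-lines and is $o(x)$ at $+\infty$. Hence (7) applies to $\eta$, and for every $z$,
$$
\int_{-\infty}^z|\eta|\le C(1+z^+),\qquad \lim_{L\to\infty}\frac1L\int_z^{z+L}\eta=\kappa. \tag{10}
$$

**Lemma 8.** We have $b\ge0$, $\|b\|<\infty$ and $\|b_m-b\|\to0$.

*Proof.* Let
$$H_j(y)=\frac{\beta e^y}{(\ell-1)!}\mathbb E[\omega_j(y)^\ell e^{-\omega_j(y)}].$$
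Then $b_m=H_m-e^{d_m}K_mH_{m-1}$. Since $t^\ell e^{-t}\le C(1-e^{-t})$, Lemma 4(b) gives $H_j(y)\le C(1+y^+)$.

The identity $\omega^{i+1}e^{-\omega}=(i+\alpha\partial)(\omega^ie^{-\omega})$ and Lemma 4(c) show that $H_j$ converges locally uniformly to
$$
\frac{e^y}{\alpha(\ell-1)!}\prod_{i=0}^{\ell-1}(i+\alpha\partial)F=P_\ell(\alpha-\alpha\partial)h=P_\ell(\alpha)h+\eta .
$$
By dominated convergence and (2), $b_m\to b$ pointwise. In particular $b\ge0$. Also $b_m\le H_m$ is locally uniformly bounded. It remains to control the two tails uniformly.

On the left, (3) gives $\int_{-\infty}^{-R}b_m\le e^{-R}$.

On the right, let $b^{(2)}_m$ denote the source for $\ell=2$. For $t=\sum_it_i$ we have
$$
\Big(t^\ell-\sum_it_i^\ell\Big)e^{-t}\le(\ell-1)t^{\ell-2}e^{-t}\sum_{i\ne i'}t_it_{i'}\le Ce^{-t/2}\sum_{i\ne i'}t_it_{i'} .
$$
So $b_m(y)\le Cb_m^{(2)}(y+\beta^{-1}\log2)$, and it suffices to treat $\ell=2$.

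Put $y_i=y+V_i-d_m$ and $h_{m-1}(x)=e^xF_{m-1}'(x)$. Since $F_{m-1}'\le\beta(1-F_{m-1})$, we have $h_{m-1}(x)\le C(1+x^+)$. Directly from the definition,
$$
b^{(2)}_m(y)=\frac{e^{d_m}}\beta\,\mathbb E\sum_ie^{-V_i}h_{m-1}(y_i)\,\frac d{dy}\prod_{i'\ne i}F_{m-1}(y_{i'}).
$$
By (6), the derivative is the conditional density of $\Theta^{(m)}$ on $\mathbb R$. Hence, for $R\ge0$,
$$
\int_R^\infty(1+y)\,b^{(2)}_m(y)\,dy\le C\,\mathbb E\big[(1+\Theta^{(m)})(1+\Theta^{(m)}+|\xi|);\ \Theta^{(m)}>R\big].
$$
By Cauchy–Schwarz and Lemma 6, this tends to $0$ uniformly as $R\to\infty$. ∎

**Lemma 9 (flux identity).** $\displaystyle\lim_{r\to\infty}\langle U^*,K^rb\rangle=\frac{\kappa\sigma^2}2$.

*Proof.* Iterating $\eta=b+K\eta$ and using (7) gives
$$\eta=\sum_{i\ge0}K^ib\ \ge0 .$$
For $R\ge0$ let $\varphi_R(y)=(y-R)^+$. Since $K^*f(y)=\mathbb E[f(y-\xi);\ y-\xi>\Theta]$, we have
$$
K^*\varphi_R-\varphi_R=\Gamma(\cdot-R)-D_R,
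$$
where
$$
\Gamma(z)=\mathbb E(z-\xi)^+-z^+,\qquad D_R(y)=\mathbb E[(y-\xi-R)^+;\ y-\xi\le\Theta].
$$
The function $\Gamma$ is continuous and nonnegative, with $\Gamma(0)>0$ and $\int\Gamma=\sigma^2/2$. By (10),
$$
0\le\langle D_R,\eta\rangle\le C\,\mathbb E\big[(\Theta-R)^+(1+\Theta^++|\xi|)\big].
$$
By Lemma 6, this is bounded for $R\ge0$ and tends to $0$ as $R\to\infty$.

Telescoping gives
$$
\langle\varphi_R,K^rb\rangle=\langle\varphi_R,b\rangle+\Big\langle\Gamma(\cdot-R)-D_R,\ \sum_{i<r}K^ib\Big\rangle .
$$
The left side is at most $C\|b\|$, by Lemma 5(2) for the reversed limit chain. Apply monotone convergence separately to the $\Gamma$ term and the $D_R$ term. As $r\to\infty$, the left side has the finite limit
$$
\Lambda=\langle\varphi_R,b\rangle+J(R)-\langle D_R,\eta\rangle,\qquad J(R):=\int\Gamma(z)\,\eta(z+R)\,dz .
$$
By (7) applied to $\varphi_R-U^*$, we have $\Lambda=\lim_r\langle U^*,K^rb\rangle$. In particular $\Lambda$ does not depend on $R$. It follows that $J$ is bounded on $[0,\infty)$ and that $J(R)\to\Lambda$.

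Since $\eta\ge0$ and $\Gamma$ is bounded below near $0$, the boundedness of $J$ and (10) imply $\sup_z\int_z^{z+1}\eta<\infty$. Dominated convergence and (10) now yield
$$
\Lambda=\lim_{L\to\infty}\frac1L\int_0^LJ=\lim_{L\to\infty}\int\Gamma(z)\Big(\frac1L\int_z^{z+L}\eta\Big)dz=\frac{\kappa\sigma^2}2 .\qquad∎
$$

## 7. Proofs of the main results

The weight $\mathbf e$ in (3) is not integrable at $-\infty$, so we need one more estimate.

**Lemma 10.** $\displaystyle\lim_{R\to\infty}\limsup\ k^{3/2}\langle\mathbf e\mathbf 1_{(-\infty,-R)},\mathcal Kb_m\rangle=0$.

*Proof.* A change of variables gives $K_j^*\mathbf e=e^{-d_j}\psi_j\,\mathbf e$, where
$$
\psi_j(y)=\mathbb E\sum_i\prod_{i'\ne i}F_{j-1}(y-V_i+V_{i'})\le\mathbb EN .
$$
Each $\psi_j$ is nondecreasing. It converges pointwise, uniformly in $j$, to the function $\psi$ defined in the same way from $F$.

Since $F(-\infty)=1-s$, the limit $\psi(-\infty)$ is the derivative of the offspring generating function at the extinction probability. This is less than $1$ by supercriticality. So there are $M>0$ and $\vartheta\in(0,1)$ such that, eventually along our sequence, $\psi_j\le\vartheta$ on $(-\infty,-M]$ for all $m<j\le n$.

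Let $R>M$. We decompose according to the first entrance into $(-M,\infty)$. Put $\mu_0=\mathbf e\mathbf 1_{(-\infty,-R)}$ and
$$
\mu_i=\mathbf 1_{(-\infty,-M]}K^*_{n-i+1}\mu_{i-1},\qquad \pi_i=\mathbf 1_{(-M,\infty)}K^*_{n-i+1}\mu_{i-1}.
$$
By induction $\mu_i\le\vartheta^i\mathbf e$, and therefore $\|\pi_i\|_*\le C\vartheta^i$. Dropping the killing, and using $d_j\ge0$, we also have
$$\pi_i(y)\le e^{-y}\,\mathbf 1_{y>-M}\,\mathbb E[e^{S_i};S_i>R-M].$$
Now
$$\langle\mu_0,\mathcal Kb_m\rangle=\langle\mu_k,b_m\rangle+\sum_{i=1}^k\langle\pi_i,K_{n-i}\cdots K_{m+1}b_m\rangle .$$
Use (3) for the first term. For the sum use (4), Lemma 8 and $k\le i(k-i+1)$. This gives
$$
k^{3/2}\langle\mu_0,\mathcal Kb_m\rangle\le k^{3/2}\vartheta^k+C\sum_{i\ge1}i^{3/2}\min\big(\vartheta^i,\ \mathbb E[e^{S_i};S_i>R-M]\big).
$$
Since $\mathbb Ee^{S_i}=(\mathbb EN)^i<\infty$, the series tends to $0$ as $R\to\infty$. ∎

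**Proof of Theorems 1 and 2.** Let $f$ be continuous with compact support. Given $\varepsilon>0$, choose a continuous compactly supported $g$ with $\|b-g\|\le\varepsilon$. By (4), Lemma 8 and Lemma 5(2),
$$
\limsup\ k^{3/2}|\langle f,\mathcal K(b_m-g)\rangle|\le C\|f\|_*\varepsilon,\qquad \sup_r|\langle U^*,K^r(b-g)\rangle|\le C\varepsilon .
$$
By (2), and (7) applied to $U-h$, we have $\langle f,K^rU\rangle\to\langle f,h\rangle$. Apply Proposition 7 and Lemma 9, letting $r\to\infty$ and then $\varepsilon\to0$. We get
$$
k^{3/2}\langle f,\mathcal Kb_m\rangle\to c_*\frac{\kappa\sigma^2}2\langle f,h\rangle=\frac\kappa{\sqrt{2\pi\sigma^2}}\langle f,h\rangle .
$$

Take $0\le f\le\mathbf e$ with $f=\mathbf e$ on $[-R,R]$, and let $R\to\infty$. The part $x>R$ is negligible by (4), since $\|\mathbf e\mathbf 1_{(R,\infty)}\|_*\to0$. The part $x<-R$ is negligible by Lemma 10. So the convergence holds for $f=\mathbf e$.

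Since $\langle\mathbf e,h\rangle=\int F'=s$ and $s_n\to s$, formula (3) becomes
$$
p^{(\ell)}_{n,\beta}(k)\sim\frac\kappa{\sqrt{2\pi\sigma^2}}\,e^{a_n-a_m}k^{-3/2}.
$$
Substituting the two definitions of $a_j$ gives both asymptotic formulas.

For the tightness statement, note that the derivation of (3) remains valid with a bounded function of $V(w)$ inserted. Along the spine chain,
$$V(w)=Y_k-Y_0+a_n-a_m .$$
We have just shown that the relative contribution of $|Y_0|>R$ is small when $R$ is large. For fixed $R$, (4) bounds the relative contribution of $\{|Y_0|\le R,\ |Y_k|>R'\}$ by $C_R\|b_m\mathbf 1_{|y|>R'}\|$. By Lemma 8, this is small when $R'$ is large. Hence $V(w)-(a_n-a_m)$ is tight. ∎

**Proof of Corollary 3.** Fix $\delta>0$. Observed at times $t=n\delta$, the positions $2t-\sqrt2B_u(t)$ form a branching random walk satisfying our assumptions. It has $\sigma^2=2\delta$, and the inverse temperature becomes $\beta/\sqrt2$.

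The splitting time differs from $\delta|u_1\wedge u_2|$ by at most $\delta$. Theorem 1 is uniform for $an-1\le k\le bn+1$. Summing over $k$, along $t=n\delta$,
$$
\sqrt t\;\mathbb P(q_t\in[a,b])\to\frac1{\beta\sqrt{2\pi}}\int_a^bq^{-3/2}(1-q)^{-\gamma}\,dq .
$$
The left side is continuous in $t>0$, because paths are continuous and almost surely no branching occurs at the three fixed times $at$, $bt$ and $t$.

The Croft–Kingman lemma [Ki] states that a continuous function converging to the same limit along $(n\delta)_{n\ge1}$ for every $\delta>0$ converges to that limit at infinity. This completes the proof. ∎
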